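\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vfi}{\varphi}
\newcommand{\tfi}{\tilde{\varphi}}
\newcommand{\si}{\sigma}
\newcommand{\sh}{\sigma_{i/2}}
\newcommand{\la}{\Lambda}
\newcommand{\ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Nfi}{\mathcal{N}_{\varphi}}
\newcommand{\Mfi}{\mathcal{M}_{\varphi}}
\newcommand{\cst}{C$^*$}
\newcommand{\KC}{\mbox{$(\mathrm{K}_C)$}}
\newenvironment{demo}{\medskip\noindent\textbf{Proof :}\ \ }
{\ \hfill\rule{2mm}{2mm}\bigskip\par}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
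\newtheorem{terminology}[definition]{Terminology}

\begin{document}

\begin{center}
\LARGE\bf KMS-weights without invariance and up to a constant
\end{center}

\begin{center}
\bf Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
Kustermans showed that the KMS boundary condition of Combes is equivalent to the identity
$\vfi(\sh(a)\sh(a)^*)=\vfi(a^*a)$, provided that the weight $\vfi$ is invariant, densely
defined and lower semi-continuous. We determine what both conditions mean without
invariance. The boundary condition forces invariance, and the identity does not. More
generally, a lower semi-continuous weight satisfies the identity up to a factor $C$ if and
only if it lies between $\psi$ and $C\psi$ on the elements $a^*a$ with $a\in D(\sh)$, where
$\psi$ is a KMS-weight on an invariant ideal. This assumes neither invariance nor density,
and the constant is optimal.

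\section*{Introduction}

Throughout, $A$ is a \cst-algebra and $\si$ is a norm continuous one-parameter group of
$^*$-automorphisms of $A$. We write $D$ for the domain of the analytic continuation $\sh$.
Two conditions on a weight $\vfi$ are used to define KMS-weights. The first comes from Combes
\cite{Comb2}, the second is the one adopted by Kustermans \cite{Kus}.

\begin{itemize}
\item[(B)] For all $x,y\in\Nfi\cap\Nfi^*$, the elements $\si_t(x)y$ and $y\si_t(x)$
$(t\in\R)$ lie in $\Mfi$, and some bounded continuous function $f$ on the strip
$0\leq\mathrm{Im}\,z\leq1$, analytic in the interior, satisfies $f(t)=\vfi(\si_t(x)y)$ and
$f(t+i)=\vfi(y\si_t(x))$ for $t\in\R$.
\item[(K)] $\vfi(\sh(a)\,\sh(a)^*)=\vfi(a^*a)$ for all $a\in D$.
\end{itemize}

Theorem 6.36 of \cite{Kus} says that (B) and (K) are equivalent if $\vfi$ is densely defined,
lower semi-continuous and invariant under $\si$. Such a weight satisfying these conditions is
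called a KMS-weight (for us, always with respect to $\si$). Further equivalent conditions
were added by Kustermans \& Vaes (proposition 1.11 of \cite{KV}) and by Thomsen (theorem
2.3.1 of \cite{Th}), who also found a more direct proof. These versions keep invariance as a
hypothesis, and they concern exact identities. For states, invariance is a classical
consequence of the KMS-condition (proposition 5.3.3 of \cite{BR}).

\medskip

We drop the invariance. At the same time we weaken (K) to the following inequality, in which
$C\geq1$ is a constant and both sides may be infinite. The case $C=1$ is equivalent to (K).

\begin{itemize}
\item[\KC] $\vfi(\sh(a)\,\sh(a)^*)\leq C\,\vfi(a^*a)$ for all $a\in D$.
\end{itemize}

For a lower semi-continuous weight $\vfi$, our results are as follows.
\begin{itemize}
\item The weight $\vfi$ satisfies \KC\ if and only if there is a KMS-weight $\psi$ on an
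invariant closed ideal, taken to be infinite outside this ideal, such that
$$\psi(a^*a)\leq\vfi(a^*a)\leq C\,\psi(a^*a)\qquad\text{for all }a\in D$$
(theorem \ref{main}). The same $C$ occurs in both statements, so the constant is optimal for
each individual weight.
\item If $\vfi$ is densely defined, there is a KMS-weight $\psi$ with
$\psi\leq\vfi\leq C\psi$ on all of $A^+$ if and only if
$\vfi(a^*xa)\leq C\,\|\sh(a)\|^2\,\vfi(x)$ for $a\in D$ and $x\in\Mfi^+$ (theorem
\ref{global}).
\item If $\vfi$ is densely defined, (B) alone makes $\vfi$ a KMS-weight (theorem
\ref{combes}).
\item The same statement for (K) is false, even on the compact operators (result \ref{ex1}).
If $\Nfi\cap D$ is dense, (K) says exactly that $\vfi$ extends a KMS-weight (corollary
\ref{ext}).
\end{itemize}
Proposition \ref{nolsc} gives a version of the first result without lower semi-continuity. If
$\si$ is trivial, the first result is a statement about traces which is accessible by the
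methods of Cuntz \& Pedersen \cite{CP}. For general $\si$ and $C>1$, we know of no earlier
version, even for states.

\medskip

Section 1 contains some facts about cores. In section 2, we turn an inequality between the
analytic continuations of two one-parameter groups into an analytic family of homomorphisms.
Section 3 gives a criterion for an ideal to be invariant. These tools are combined in the
fourth section. Condition (B) is treated in the fifth section, and the counterexamples are in
the last one.

\medskip

We use the following conventions; proofs of the facts about $\si_z$ are given or referenced
in section 1 of \cite{Kus}. The closed horizontal strip between $0$ and $z$ is $S(z)$. The
operator $\sh$ is closed and multiplicative, with dense domain and dense range. Put
$$a^\sharp=\sh(a)^*\qquad(a\in D).$$
Then $a^\sharp\in D$, $a^{\sharp\sharp}=a$ and $(ab)^\sharp=b^\sharp a^\sharp$. For $a\in A$,
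the smeared elements $a(n)$ are analytic and converge to $a$. They are determined by
$$\si_z(a(n))=\frac{n}{\sqrt\pi}\int\exp(-n^2(t-z)^2)\,\si_t(a)\,dt\qquad(z\in\C).$$
An ideal is two-sided unless we say otherwise. If $I$ is an invariant closed ideal and
$a\in D\cap I$, then $\si_z(a)\in I$ for $z\in S(i/2)$, as one sees in $A/I$.

A weight may be zero and need not be densely defined. We put $\|a\|_\vfi=\vfi(a^*a)^{1/2}$,
$\Nfi=\{a\in A\mid\|a\|_\vfi<\infty\}$, $\Mfi=\mathrm{span}\,\Nfi^*\Nfi$ and
$D_\vfi=\Nfi\cap D$. A GNS-construction for $\vfi$ is written $(H,\la,\pi)$. We say that
$\vfi$ extends $\psi$ if $\vfi(x)=\psi(x)$ whenever $\psi(x)<\infty$. If $\vfi$ is lower
semi-continuous, then so is $\|\cdot\|_\vfi$, and therefore $\la$ is closed. In this case
$\vfi$ is a supremum of positive functionals \cite{Comb}, so that
\begin{equation}\label{int}
\Bigl\|\int f(t)\,dt\Bigr\|_\vfi\leq\int\|f(t)\|_\vfi\,dt
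\end{equation}
for every continuous integrable function $f:\R\to A$.

Condition \KC\ reads $\|a^\sharp\|_\vfi^2\leq C\|a\|_\vfi^2$. If it holds, the left ideal
$D_\vfi$ of $D$ is stable under $\sharp$. It is then an ideal of $D$, and its closure is an
ideal of $A$.

\section{Cores and generalized KMS-weights}

This section is preparatory. Its first two lemmas are variations on the techniques of Verding
presented in section 3 of \cite{Kus}.

\begin{lemma}\label{weak}
Consider a closed linear mapping $\la$ from a subspace of $A$ into a Hilbert space, and a
subspace $\cK$ of its domain. Let $(x_n)$ be a sequence in $\cK$ with limit $x$ such that
$(\la(x_n))$ is bounded. Then $x$ lies in the domain of the closure of $\la|_\cK$, and
$\la(x_n)\to\la(x)$ weakly.
\end{lemma}
\begin{demo}
The closure of the graph of $\la|_\cK$ is weakly closed. So it contains $(x,v)$ for every
weak cluster point $v$ of $(\la(x_n))$. Now use the weak compactness of balls.
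\end{demo}

\begin{lemma}\label{constr}
Consider a left ideal $N$ of $A$, a $^*$-representation $\pi$ of $A$ on $H$ and a closed
linear mapping $\la:N\to H$ with $\la(ax)=\pi(a)\la(x)$ for $a\in A$, $x\in N$. Then there is
a lower semi-continuous weight $\vfi$ with $\Nfi=N$ and $\|x\|_\vfi=\|\la(x)\|$ for $x\in N$.
\end{lemma}
\begin{demo}
Let $x=(x_k)$ and $y=(y_l)$ be finite columns over $N$ and $A$ respectively, with
$y^*y\leq s:=x^*x$. The matrices $u_n=y(s+\frac1n)^{-1}x^*$ are contractions and
$u_nx\to y$. By lemma \ref{weak}, each $y_l$ lies in $N$ and
$\sum\|\la(y_l)\|^2\leq\sum\|\la(x_k)\|^2$.

For $a\in A^+$, put $\vfi(a)=\|\la(a^{1/2})\|^2$ if $a^{1/2}\in N$, and $\vfi(a)=\infty$
otherwise. Applying the first paragraph in both directions when $y^*y=x^*x$, we find that
$\vfi$ is additive, that $\Nfi=N$ and that $\|x\|_\vfi=\|\la(x)\|$. Lower semi-continuity
follows from lemma \ref{weak} and the continuity of the square root.
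\end{demo}

\begin{lemma}\label{core}
Consider a lower semi-continuous weight $\vfi$ with $\si_t(\Nfi)\subseteq\Nfi$ for all
$t\in\R$. Then $D_\vfi$ is a core for $\la$.
\end{lemma}
\begin{demo}
The space $\Nfi$ is complete for the norm $\|x\|+\|x\|_\vfi$. By the closed graph theorem,
$\si_t$ has a finite norm $m(t)$ on it. The function $m$ is lower semi-continuous, so it is
bounded on some interval by Baire's theorem. Since $m(s+t)\leq m(s)m(t)$, there is $L\geq1$
with $m(t)\leq L^{1+|t|}$ for all $t$. For $x\in\Nfi$, inequality (\ref{int}) now shows that
$\sup_n\|x(n)\|_\vfi<\infty$. Apply lemma \ref{weak}.
\end{demo}

\begin{terminology}
Consider a lower semi-continuous weight $\vfi$. A $C$-core for $\vfi$ is a core
$\cK\subseteq D$ for $\la$ such that
\begin{enumerate}
\item $\cK^\sharp=\cK$ and $\|x^\sharp\|_\vfi^2\leq C\|x\|_\vfi^2$ for $x\in\cK$,
\item $\cK E\subseteq\cK$ for some core $E$ for $\sh$.
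\end{enumerate}
\end{terminology}

\begin{lemma}\label{right}
If $\vfi$ has a $C$-core, then $\|xa\|_\vfi\leq C\,\|a^\sharp\|\,\|x\|_\vfi$ for all
$x\in\Nfi$ and $a\in D$.
\end{lemma}
\begin{demo}
For $x\in\cK$ and $a\in E$, we have
$$\|xa\|_\vfi\leq C^{1/2}\|a^\sharp x^\sharp\|_\vfi
\leq C^{1/2}\|a^\sharp\|\,\|x^\sharp\|_\vfi\leq C\,\|a^\sharp\|\,\|x\|_\vfi\ .$$
The general case follows by approximation and lower semi-continuity.
\end{demo}

\begin{definition}
A generalized KMS-weight is an invariant lower semi-continuous weight which satisfies
{\rm(K)}. It need not be densely defined.
\end{definition}

Lemmas \ref{core} and \ref{right} give at once:

\begin{result}\label{gen}
Consider a generalized KMS-weight $\psi$. Then $D_\psi$ is a $1$-core for $\psi$, and
$\|xa\|_\psi\leq\|a^\sharp\|\,\|x\|_\psi$ for $x\in\cN_\psi$, $a\in D$. The closure of
$\cN_\psi$ is an invariant ideal, on which $\psi$ is a KMS-weight.
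\end{result}

Conversely, a KMS-weight on an invariant closed ideal $I$ becomes a generalized KMS-weight on
$A$ if we give it the value $\infty$ on $A^+\setminus I$. Indeed, for $a\in D$ we have
$a\in I\Leftrightarrow a^\sharp\in I$.

\section{An inequality between analytic continuations}

In this section, $M$ is a non-zero von Neumann algebra on a Hilbert space $H$. We begin with
the normalization which will produce the optimal constants.

\begin{terminology}
An element $T\geq1$ of $M$ is called normalized if its spectral projection for $[1,1+\vep]$
has central support $1$ for every $\vep>0$.
\end{terminology}

\begin{lemma}\label{norm}
Every positive invertible element of $M$ becomes normalized after multiplication by a
suitable positive invertible central element. If $T$ is normalized and
$\|TyT^{-1}\|\leq\kappa\|y\|$ for all $y\in M$, then $\|T\|\leq\kappa$.
\end{lemma}
\begin{demo}
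Let $S$ be positive and invertible. The selfadjoint central elements below $S$ form an
upwardly directed set. Its supremum $c$ is positive and invertible, and $c^{-1}S\geq1$. If a
central projection $p$ is orthogonal to the spectral projection of $c^{-1}S$ for
$[1,1+\vep]$, then $c(1+\vep p)\leq S$, so $p=0$.

For the second statement, let $e$ and $f$ be the spectral projections of $T$ for $[1,1+\vep]$
and $[\|T\|-\vep,\|T\|]$. There is $y\in fMe$ of norm one, and it satisfies
$\|TyT^{-1}\|\geq(\|T\|-\vep)/(1+\vep)$.
\end{demo}

For the rest of the section, fix a strongly continuous one-parameter group $\tau$ of
$^*$-automorphisms of $M$, a $^*$-homomorphism $\pi:A\to M$ with $\si$-weakly dense range,
and $\kappa\geq1$. We assume that
\begin{equation}\label{hyp}
\pi(a)\in D(\tau_{i/2})\quad\text{and}\quad
\|\tau_{i/2}(\pi(a))\|\leq\kappa\,\|\sh(a)\|\qquad\text{for all }a\in D\ .
\end{equation}
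There is then a unique bounded algebra homomorphism $\theta:A\to M$ with
$\theta(\sh(a))=\tau_{i/2}(\pi(a))$ for $a\in D$, and $\|\theta\|\leq\kappa$. Put
$\theta^\dagger(a)=\theta(a^*)^*$ and
$\Sigma=\{z\in\C\mid|\mathrm{Im}\,z|\leq\frac12\}$.

\begin{lemma}\label{family}
There are algebra homomorphisms $\Phi_z:A\to M$ $(z\in\Sigma)$ of norm at most $\kappa$ with
the following properties.
\begin{enumerate}
\item $\Phi_t=\tau_t\pi\si_{-t}$, $\Phi_{t+i/2}=\tau_t\theta\si_{-t}$ and
$\Phi_{t-i/2}=\tau_t\theta^\dagger\si_{-t}$ for $t\in\R$.
\item The mapping $z\mapsto\Phi_z$ is analytic in operator norm on the interior $\Sigma^0$.
\item For $a\in A$, the mapping $z\mapsto\Phi_z(a)$ is strongly continuous on $\Sigma$, and
$\Phi_z(a)^*=\Phi_{\bar z}(a^*)$.
\end{enumerate}
\end{lemma}
\begin{demo}
Take $a\in A$ analytic for $\si$. Take $\om\in M_*$ such that $t\mapsto\om\tau_t$ extends to
an entire function $z\mapsto\om_z\in M_*$. By smearing, such $a$ and $\om$ form dense
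subspaces. The function $F(z)=\om_z(\pi(\si_{-z}(a)))$ is entire and bounded on $\Sigma$.
Taking adjoints in the definition of $\theta$ gives
$\tau_{-i/2}(\pi(b))=\theta^\dagger(\si_{-i/2}(b))$ for analytic $b$. Hence
$$F(t+\tfrac i2)=\om(\tau_t\theta\si_{-t}(a)),\qquad
F(t-\tfrac i2)=\om(\tau_t\theta^\dagger\si_{-t}(a))\ .$$
By the three lines theorem, $|F|\leq\kappa\|\om\|\|a\|$ on $\Sigma$. Since $F(z)$ is bilinear
in $(a,\om)$, the formula $\om(\Phi_z(a))=F(z)$ defines linear mappings $\Phi_z:A\to M$ of
norm at most $\kappa$ which satisfy 1.

By uniform approximation, $z\mapsto\om(\Phi_z(a))$ is continuous on $\Sigma$ and analytic on
$\Sigma^0$ for all $a\in A$ and $\om\in M_*$. With the uniform bound, this gives 2. For
$\xi\in H$, testing against vectors shows that $z\mapsto\Phi_z(a)\xi$ is the Poisson integral
of its boundary values. These are bounded and norm continuous by 1, so the function is norm
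continuous on $\Sigma$. Finally, the identities $\Phi_z(ab)=\Phi_z(a)\Phi_z(b)$ and
$\Phi_z(a)=\Phi_{\bar z}(a^*)^*$ hold on $\R$. They extend to $\Sigma$ by analyticity and
continuity.
\end{demo}

The next periodicity argument is a familiar one; compare section 4 of \cite{Haa}.

\begin{proposition}\label{rigid}
If $\theta$ is a $^*$-homomorphism, then $\tau_t\pi=\pi\si_t$ for all $t\in\R$.
\end{proposition}
\begin{demo}
Now $\theta=\theta^\dagger$, so the entire functions $F$ of the previous proof have period
$i$. They are bounded, hence constant. Therefore $\Phi_t=\Phi_0$.
\end{demo}

We will use the following theorem of Okayasu \cite{Ok}: every algebra automorphism of $M$ has
the form $m\mapsto T\alpha(m)T^{-1}$, where $\alpha$ is a $^*$-automorphism and $T\in M$ is
positive and invertible. It does not apply to $\theta$ directly, because we do not know that
$\theta(A)$ is $\si$-weakly dense in $M$. The family $\Phi_z$ removes this difficulty.

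\begin{proposition}\label{sim}
There is a positive invertible $T\in M$ such that $T^{-1}\theta(\,\cdot\,)T$ is a
$^*$-homomorphism.
\end{proposition}
\begin{demo}
For $z\in\Sigma^0$, extend $\Phi_z$ to a $\si$-weakly continuous homomorphism
$\tilde\Phi_z:A^{**}\to M$. Extension is linear and isometric, so $z\mapsto\tilde\Phi_z$ is
norm continuous. The mapping $\tilde\Phi_0$ is a surjective $^*$-homomorphism with kernel
$pA^{**}$ for a central projection $p$. The idempotents $\tilde\Phi_z(p)$ depend norm
continuously on $z$ and vanish for $z=0$, so they all vanish. Hence $\Phi_z=\Psi_z\pi$ for a
norm continuous family of algebra homomorphisms $\Psi_z:M\to M$, where $\|\Psi_z\|\leq\kappa$
and $\Psi_0$ is the identity.

The set of $z\in\Sigma^0$ for which $\Psi_z$ is invertible is open. For such $z$, the mapping
$\Psi_z$ preserves the spectral radius $r$, so
$$\|m\|^2=r(m^*m)=r(\Psi_z(m^*)\Psi_z(m))\leq\kappa\,\|m\|\,\|\Psi_z(m)\|\qquad(m\in M).$$
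Thus $\|\Psi_z^{-1}\|\leq\kappa$, and the set is also closed in $\Sigma^0$. So every $\Psi_z$
is an algebra automorphism.

For $0<s<\frac12$, write $\Psi_{is}=T_s\,\alpha_s(\,\cdot\,)\,T_s^{-1}$ as in Okayasu's
theorem. By lemma \ref{norm}, we can arrange that $1\leq T_s\leq\kappa$. For $a\in A$, we
have $\Phi_{is}(a)T_s^2=T_s^2\Phi_{is}(a^*)^*$, that is,
$$\langle T_s^2\xi,\Phi_{-is}(a^*)\eta\rangle=\langle T_s^2\,\Phi_{-is}(a)\xi,\eta\rangle
\qquad(\xi,\eta\in H).$$
Let $Q\in M$ be a weak cluster point of $T_s^2$ as $s\to\frac12$. Then
$1\leq Q\leq\kappa^2$, and the strong continuity in lemma \ref{family} gives
$\theta(a)Q=Q\,\theta(a^*)^*$. Take $T=Q^{1/2}$.
\end{demo}

\section{A criterion for the invariance of an ideal}

The result of this section will allow us to avoid all density assumptions. The proof is
modelled on the peak function proof of the Rudin--Carleson interpolation theorem (see
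\cite{Hof}).

In the two lemmas, $I$ is a closed ideal such that $D\cap I$ is dense in $I$ and such that
the ideals $\si_t(I)$ together generate $A$. Let $(e_j)$ be an increasing approximate unit of
$I$. We adjoin a unit to $A$ when needed, and write $q$ for the quotient mapping modulo $I$.

\begin{lemma}\label{small}
Consider $g\in L^1(\R)$ and $b\in A$. Then $\int g(t)\,\si_t(1-e_j)\,b\,dt\to0$ in norm.
\end{lemma}
\begin{demo}
We may assume that $g\geq0$ and $\int g=1$. The elements $c_j=\int g(t)\si_t(1-e_j)\,dt$ form
a decreasing net of positive contractions, so it suffices to prove that $\|b^*c_jb\|\to0$.

Let $\om$ be a pure state of $A$ with GNS-representation $\pi_\om$. By our assumptions, there
is $x\in D\cap I$ such that $t\mapsto\pi_\om(\si_t(x))$ is not identically zero. This
function has a bounded continuous extension to $S(i/2)$ which is analytic inside. So it is
non-zero for almost every $t$. For these $t$, the restriction of the irreducible
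representation $\pi_\om\si_t$ to $I$ is non-degenerate, so $\om(b^*\si_t(1-e_j)b)$ decreases
to $0$. By Dini's theorem, the convergence is uniform on compact sets of such $t$. Inner
regularity of $g\,dt$ gives $\om(b^*c_jb)\to0$.

The function $\om\mapsto\inf_j\om(b^*c_jb)$ on the quasi-state space is non-negative, affine
and upper semi-continuous, and it vanishes at the extreme points. By Bauer's maximum
principle it vanishes everywhere. Dini's theorem now gives $\|b^*c_jb\|\to0$.
\end{demo}

\begin{lemma}\label{peak}
Consider $b\in D$ and $\delta>0$. Then there is $a\in D$ with $\|a\|\leq2\|b\|$,
$\|q(a-b)\|\leq\delta$ and $\|\sh(a)\|\leq\delta$.
\end{lemma}
\begin{demo}
For $0<y<\pi$, put $k_y(t)=(\pi i\sinh(t-iy))^{-1}$. This function depends continuously on
$y$ in $L^1(\R)$. Its real part
$$\mathrm{Re}\,k_y(t)=\frac1\pi\,\frac{\cosh t\,\sin y}{\sinh^2t+\sin^2y}$$
is a probability density which concentrates at $0$ as $y\to0$.

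Choose $\lambda>0$ with $\|b\|\leq\delta(1+\lambda/2)$. For $e=e_j$ and $0<\vep<1$, put
$$h_z=\int k_\vep(t-z)\,\si_t(1-e)\,dt\qquad(z\in S(i/2)).$$
This function is continuous, it is analytic in the interior, and $h_t=\si_t(h_0)$ for
$t\in\R$. Since $k_\vep(t-r-is)=k_{\vep+s}(t-r)$, we have $\mathrm{Re}\,h_z\geq0$. Choose $e$
by applying lemma \ref{small} to $k_{1/2}$ and $\sh(b)$, and then choose $\vep$ small, so
that
$$\lambda\,\|h_{i/2}\,\sh(b)\|\leq\delta\qquad\text{and}\qquad
\|\mathrm{Re}\,h_0-(1-e)\|\leq\tfrac12\ .$$
The elements $v_z=(1+\lambda h_z)^{-1}$ exist and are contractions. Put $a=(1-v_0)b$. Then
$\|a\|\leq2\|b\|$, and $a\in D$ with $\si_z(a)=\lambda v_zh_z\si_z(b)$. So
$\|\sh(a)\|\leq\delta$. Finally, $\mathrm{Re}\,q(h_0)\geq\frac12$ gives
$\|q(v_0)\|\leq(1+\lambda/2)^{-1}$, so $\|q(a-b)\|\leq\delta$.
\end{demo}

\begin{proposition}\label{ideal}
Consider a closed ideal $I$ of $A$ such that $D\cap I$ is dense in $I$ and
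$\sh(D\cap I)\subseteq I$. Then $I$ is invariant under $\si$.
\end{proposition}
\begin{demo}
Replace $A$ by the invariant closed ideal generated by $I$. We have to show that $I=A$.

Let $u\in A/I$ and $\delta>0$. By lemma \ref{peak} and the density of $D$, there is $a\in D$
with $\|a\|\leq3\|u\|$, $\|u-q(a)\|\leq\frac12\|u\|$ and $\|\sh(a)\|\leq\delta/2$. Repeat
this with the successive remainders and with $\delta/4,\delta/8,\ldots$, and add the
resulting elements. Since $\sh$ is closed, we obtain $c\in D$ with $q(c)=u$ and
$\|\sh(c)\|\leq\delta$.

Apply this to $u=q(b)$, where $b\in D$. Then $b-c\in D\cap I$, so
$\|q(\sh(b))\|=\|q(\sh(c))\|\leq\delta$. As $\delta$ is arbitrary, $I$ contains the range of
$\sh$, which is dense.
\end{demo}

\section{Weights which are KMS up to a constant}

We now return to weights. Two known results connect them with section 2.

\begin{itemize}
\item[(L)] \emph{The normal lift} (due to Baaj; see section 2.2 of \cite{KV}). Let $\vfi$ be
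a non-zero densely defined lower semi-continuous weight with GNS-construction $(H,\la,\pi)$.
On the von Neumann algebra generated by $\pi$, there is a normal semi-finite weight $\tfi$
with GNS-construction $(H,\tilde\la,\mathrm{id})$ such that $\tfi\pi=\vfi$, and
$\tilde\la\pi=\la$ on $\Nfi$. Every $m\in\cN_{\tfi}$ is the strong$^*$ limit of a bounded net
$(\pi(x_j))$ with $x_j\in\Nfi$ and $\la(x_j)\to\tilde\la(m)$.
\item[(M)] \emph{Right multipliers} (due to Connes; see lemma VIII.3.18 of \cite{Tak}). Let
$\nu$ be a normal semi-finite faithful weight on $M$ with GNS-mapping $\ga$, modular group
$\tau$ and modular conjugation $J$. An element $m\in M$ satisfies
$\|xm\|_\nu\leq k\|x\|_\nu$ for all $x\in\cN_\nu$ if and only if $m\in D(\tau_{i/2})$ and
$\|\tau_{i/2}(m)\|\leq k$. In this case $\ga(xm)=J\tau_{i/2}(m)^*J\,\ga(x)$.
\end{itemize}
In the setting of (M), we also use the standard fact that $\tau_{i/2}(m)^*\in\cN_\nu$ and
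$\ga(\tau_{i/2}(m)^*)=J\ga(m)$ for $m\in\cN_\nu\cap D(\tau_{i/2})$.

\begin{proposition}\label{key}
Consider a lower semi-continuous weight $\vfi$ and $\kappa\geq1$ such that
$\|xa\|_\vfi\leq\kappa\,\|a^\sharp\|\,\|x\|_\vfi$ for all $x\in\Nfi$ and $a\in D$. Let $I$ be
the closure of $\Nfi$. Then there is a generalized KMS-weight $\psi$ on $A$ such that
\begin{enumerate}
\item $\psi\leq\vfi\leq\kappa^2\psi$ on $I^+$,
\item $\vfi\leq C\psi$ on $I^+$ if $\vfi$ has a $C$-core.
\end{enumerate}
\end{proposition}
\begin{demo}
By the hypothesis, $I$ is an ideal. If $\vfi$ vanishes on $I^+$, take $\psi=0$. Otherwise we
apply (L) to $\vfi|_I$. The representation $\pi|_I$ is non-degenerate, so $\tfi$ is a weight
on $M=\pi(I)''=\pi(A)''$.

\medskip

\emph{The lift is faithful.} The approximation in (L) and the $\si$-weak lower
semi-continuity of $\tfi$ give
\begin{equation}\label{lift}
\|m\pi(a)\|_{\tfi}\leq\kappa\,\|a^\sharp\|\,\|m\|_{\tfi}\qquad(m\in\cN_{\tfi},\ a\in D).
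\end{equation}
So the $\si$-weakly closed left ideal $\{m\mid\tfi(m^*m)=0\}$ is stable under right
multiplication by $\pi(D)$, and hence by $M$. Any of its elements $m$ therefore satisfies
$m\tilde\la(n)=\tilde\la(mn)=0$ for all $n\in\cN_{\tfi}$, so $m=0$.

\medskip

\emph{Correcting the lift.} Let $\tau$ and $J$ be the modular group and conjugation of
$\tfi$. By (\ref{lift}) and (M), assumption (\ref{hyp}) holds. Proposition \ref{sim} gives
$\theta=T\theta_0(\,\cdot\,)T^{-1}$ for a $^*$-homomorphism $\theta_0:A\to M$. Multiply
$JT^{-1}J$ by a central element as in lemma \ref{norm}, to obtain a normalized element $R$ of
$M'$. By (M),
$$\tilde\la(m\pi(a))=J\theta(\sh(a))^*J\,\tilde\la(m)
=R\,J\theta_0(a^\sharp)J\,R^{-1}\tilde\la(m)\qquad(m\in\cN_{\tfi},\ a\in D).$$
Put $\ga=R^{-1}\tilde\la$. Lemma \ref{constr}, applied to $M$, provides a weight $\nu$ with
GNS-construction $(H,\ga,\mathrm{id})$. We have
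\begin{equation}\label{sand}
\nu\leq\tfi\leq\|R\|^2\,\nu\ ,
\end{equation}
so $\nu$ is faithful and semi-finite. It is also normal. Indeed, let $m_j\uparrow m$ in
$M^+$. If $\tfi(m)<\infty$, then $\nu(m-m_j)\leq\tfi(m-m_j)\to0$. If $\tfi(m)=\infty$, then
$\nu(m_j)\to\infty$ by (\ref{sand}).

Let $\tau'$ and $J'$ be the modular group and conjugation of $\nu$. Since
$\ga(m\pi(a))=J\theta_0(a^\sharp)J\,\ga(m)$, (M) shows that $\pi(a)\in D(\tau'_{i/2})$ and
$$\tau'_{i/2}(\pi(a))=J'J\,\theta_0(\sh(a))\,JJ'\qquad(a\in D).$$
So proposition \ref{rigid} applies to $\tau'$ and gives $\tau'_t\pi=\pi\si_t$. In particular,
$\tau'_{i/2}(\pi(a))^*=\pi(a^\sharp)$ for $a\in D$. It follows that $\psi=\nu\pi$ is a
generalized KMS-weight. By (\ref{sand}), $\psi\leq\vfi\leq\|R\|^2\psi$ on $I^+$.

\medskip

\emph{The first constant.} For $x\in\Nfi$ and $a\in D$, we have
$\la(xa)=R\,J'\pi(a^\sharp)J'\,R^{-1}\la(x)$. Hence
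$\|R\,J'\pi(b)J'\,R^{-1}\|\leq\kappa\|b\|$ for $b\in D$, and so for $b\in A$. By Kaplansky's
density theorem, $\|RyR^{-1}\|\leq\kappa\|y\|$ for all $y\in J'MJ'=M'$. Lemma \ref{norm}
gives $\|R\|\leq\kappa$.

\medskip

\emph{The second constant.} Let $\cK$ be a $C$-core. For $x\in\cK$, we have
$\la(x)=R\,\ga(\pi(x))$ and $\la(x^\sharp)=RJ'\,\ga(\pi(x))$. By density,
$$\|RJ'\xi\|\leq C^{1/2}\,\|R\xi\|\qquad(\xi\in H).$$
Let $e,f\in M'$ be the spectral projections of $R$ for $[1,1+\vep]$ and
$[\|R\|-\vep,\|R\|]$. The projection $J'fJ'\in M$ is non-zero and $e$ has central support
$1$, so their product is a non-zero projection. A unit vector $\xi$ in its range gives
$\|R\|-\vep\leq C^{1/2}(1+\vep)$. Therefore $\|R\|^2\leq C$.
\end{demo}

We can now prove the main theorem.

\begin{theorem}\label{main}
Consider a lower semi-continuous weight $\vfi$ on $A$ and $C\geq1$. Then $\vfi$ satisfies
\KC\ if and only if there is a generalized KMS-weight $\psi$ such that
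$$\psi(a^*a)\leq\vfi(a^*a)\leq C\,\psi(a^*a)\qquad\text{for all }a\in D\ .$$
In this case, the closure of $D_\vfi$ is an invariant ideal, and $\psi$ is a KMS-weight on
this ideal and infinite outside it.
\end{theorem}
\begin{demo}
If $\psi$ exists, then
$\|a^\sharp\|_\vfi^2\leq C\|a^\sharp\|_\psi^2=C\|a\|_\psi^2\leq C\|a\|_\vfi^2$ for $a\in D$.
Also $D_\vfi=D_\psi$, so result \ref{gen} gives the last statement.

Suppose now that \KC\ holds. The domain of the closure of $\la|_{D_\vfi}$ is a left ideal of
$A$, because $D$ is dense. By lemma \ref{constr}, this closure defines a lower
semi-continuous weight $\vfi_0$. By construction, $\vfi$ extends $\vfi_0$, we have
$\|a\|_{\vfi_0}=\|a\|_\vfi$ for all $a\in D$, and $D_\vfi$ is a $C$-core for $\vfi_0$. Let
$I$ be the closure of $D_\vfi$. Lemma \ref{right} and proposition \ref{key} give a
generalized KMS-weight $\psi_1$ with $\psi_1\leq\vfi_0\leq C\psi_1$ on $I^+$. In particular,
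$D_\vfi=D_{\psi_1}\cap I$.

We claim that $I$ is invariant. The closure $I_1$ of $D_{\psi_1}$ is an invariant ideal
containing $I$. Take $a\in D\cap I$. For $y\in D_{\psi_1}$, we have
$ay^\sharp\in D_{\psi_1}\cap I=D_\vfi$, so $ya^\sharp=(ay^\sharp)^\sharp\in D_\vfi$. Hence
$I_1a^\sharp\subseteq I$. But $a^\sharp\in I_1$, so an approximate unit of $I_1$ shows that
$a^\sharp\in I$. Proposition \ref{ideal} proves the claim.

Let $\psi$ be equal to $\psi_1$ on $I^+$ and infinite elsewhere. This is a generalized
KMS-weight, and $\psi\leq\vfi_0\leq C\psi$ on all of $A^+$.
\end{demo}

The next theorem tells when the comparison holds on the whole positive cone.

\begin{theorem}\label{global}
Consider a densely defined lower semi-continuous weight $\vfi$ on $A$ and $C\geq1$. The
following statements are equivalent.
\begin{enumerate}
\item There is a KMS-weight $\psi$ on $A$ with $\psi\leq\vfi\leq C\psi$.
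\item The weight $\vfi$ satisfies \KC, and $\si_t(\Nfi)\subseteq\Nfi$ for all $t\in\R$.
\item The weight $\vfi$ has a $C$-core.
\item $\vfi(a^*xa)\leq C\,\|\sh(a)\|^2\,\vfi(x)$ for all $a\in D$ and $x\in\Mfi^+$.
\end{enumerate}
\end{theorem}
\begin{demo}
Statement 1 implies 2 by theorem \ref{main} and the equality $\Nfi=\cN_\psi$. It implies 4 by
result \ref{gen}. Under 2, lemma \ref{core} shows that $D_\vfi$ is a $C$-core. Finally, 4
implies 1 by proposition \ref{key} with $\kappa=C^{1/2}$, and 3 implies 1 by lemma
\ref{right} and the second part of proposition \ref{key}. In both cases $I=A$, and $\psi$ is
densely defined because $\psi\leq\vfi$.
\end{demo}

\begin{corollary}
Consider a state $\vfi$ which satisfies \KC. Then there is a KMS-state $\om$ with
$\|\vfi-\om\|\leq2(1-C^{-1})$.
\end{corollary}
\begin{demo}
Take $\psi$ as in theorem \ref{global} and put $\om=\psi/\|\psi\|$. Then
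$\|\vfi-\psi\|=\|\om-\psi\|=1-\|\psi\|\leq1-C^{-1}$.
\end{demo}

\begin{corollary}\label{ext}
A lower semi-continuous weight $\vfi$ extends a KMS-weight on $A$ if and only if it satisfies
{\rm(K)} and $D_\vfi$ is dense in $A$. This KMS-weight is unique.
\end{corollary}
\begin{demo}
If (K) holds and $D_\vfi$ is dense, the proof of theorem \ref{main} with $C=1$ shows that
$\vfi_0$ is a KMS-weight.

Conversely, let $\vfi$ extend a KMS-weight $\psi$, so that $\vfi\leq\psi$. Take $a\in D$ and
an approximate unit $(e_j)$ of $A$ in $\cN_\psi$. By result \ref{gen}, $e_ja\in\cN_\psi$, so
$\|e_ja\|_\psi=\|e_ja\|_\vfi\leq\|a\|_\vfi$. By lower semi-continuity,
$\|a\|_\psi=\|a\|_\vfi$. This gives (K) and $D_\vfi=D_\psi$. It also gives uniqueness, since
$D_\psi$ is a core for the GNS-mapping of $\psi$.
\end{demo}

Without lower semi-continuity, the comparison still holds on products.

\begin{proposition}\label{nolsc}
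Consider any weight $\vfi$ which satisfies \KC, and put
$\cK=\mathrm{span}\,D_\vfi D_\vfi$. Then there is a generalized KMS-weight $\psi$ with
$\psi(x^*x)\leq\vfi(x^*x)\leq C\psi(x^*x)$ for all $x\in\cK$.
\end{proposition}
\begin{demo}
The set $\cK$ is an ideal of $D$ which is stable under $\sharp$. Choose a bounded net $(e_j)$
in $D_\vfi$ with $e_jx\to x$ for $x\in D_\vfi$. Then $\pi(e_j)\to1$ strongly on the closure
of $\la(\cK)$.

Let $x_n\in\cK$, $x_n\to0$ and $\la(x_n)\to v$. By \KC, the sequence $(\la(x_n^\sharp))$ has
a limit $w$, and $\|v\|\leq C^{1/2}\|w\|$. For every $j$,
$$\|\pi(e_j)w\|=\lim_n\|(x_ne_j^\sharp)^\sharp\|_\vfi
\leq C^{1/2}\lim_n\|x_n\|\,\|e_j^\sharp\|_\vfi=0\ .$$
So $w=0$ and $v=0$, which means that $\la|_\cK$ is closable. By lemma \ref{constr}, its
closure defines a lower semi-continuous weight with $C$-core $\cK$. Apply lemma \ref{right}
and proposition \ref{key} to this weight.
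\end{demo}

Here $\cK$ cannot be replaced by $D_\vfi$. Take $\si$ trivial and let $\vfi$ be a Dixmier
trace on the compact operators. It vanishes on the operators of finite rank, which forces
$\psi=0$, but it takes finite non-zero values.

\section{The boundary condition implies invariance}

In this section, $\vfi$ is a densely defined lower semi-continuous weight which satisfies
(B), and $X=\Nfi\cap\Nfi^*$. We do not assume that $\si$ preserves $\Nfi$, so this has to be
proven first.

\begin{lemma}\label{bound}
Consider $x\in\Nfi$. Then $\sup_{t\in\R}\|\si_t(x)\|_\vfi<\infty$.
\end{lemma}
\begin{demo}
Replacing $x$ by $|x|$, we may assume that $x\geq0$. Then $x\in X$. Fix $t$ and put
$b=\si_t(x)$.

Let $\vep>0$ and choose $c\in\Mfi^+$ with $\|b-c\|\leq\vep/2$. Put
$g(s)=\bigl((s-\vep)/(s-\vep/2)\bigr)^{1/2}$ for $s>\vep$ and $g(s)=0$ for
$0\leq s\leq\vep$. Since $g(s)\leq s/\vep$, we have $g(x)\in X$. Also $c^{1/2}\in X$, so (B)
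gives $c^{1/2}g(b)\in\Mfi\subseteq\Nfi$. Now
$$(b-\vep)_+=g(b)\,(b-\vep/2)\,g(b)\leq g(b)\,c\,g(b)\ ,$$
so $(b-\vep)_+\in\Mfi^+\subseteq X$.

Suppose that $\|b\|_\vfi=\infty$. By lower semi-continuity, there are elements
$y_n=(b-\vep_n)_+$ with $4^n\leq\|y_n\|_\vfi<\infty$. The sum
$y=\sum_{n\geq1}2^{-n}\|y_n\|_\vfi^{-1}y_n$ is positive and $\|y\|_\vfi\leq1$, so $y\in X$.
In the commutative algebra generated by $b$, we have $by\geq2^{-n}\|y_n\|_\vfi^{-1}y_n^2$.
Thus $\vfi(by)\geq2^n$ for every $n$, contradicting $by\in\Mfi$. So $\si_t(x)\in X$ for all
$t$.

The space $X$ is complete for the norm $\|y\|+\|y\|_\vfi+\|y^*\|_\vfi$. The functionals
$y\mapsto\vfi(\si_t(x)y)=\langle\la(y),\la(\si_t(x))\rangle$ are continuous on it, and they
are pointwise bounded by (B). So their norms have a common bound $L$. Taking $y=\si_t(x)$, we
get
$$\|\si_t(x)\|_\vfi^2\leq L\,\bigl(\|x\|+2\|\si_t(x)\|_\vfi\bigr)\ ,$$
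which proves the lemma.
\end{demo}

\begin{proposition}\label{inv}
We have $\vfi\,\si_t=\vfi$ for all $t\in\R$.
\end{proposition}
\begin{demo}
Let $Y$ be the space of analytic elements $x$ for which
$\|\si_z(x)\|_\vfi+\|\si_z(x)^*\|_\vfi$ is bounded on every horizontal strip. It is contained
in $X$ and stable under the involution and under all $\si_z$. For $x\in X$, lemma \ref{bound}
and (\ref{int}) show that $x(n)\in Y$ and $\sup_n\|x(n)\|_\vfi<\infty$. Left multiplication
by an approximate unit in $\Mfi^+$ shows that $X$ is a core for $\la$. By lemma \ref{weak},
$Y$ is a core as well.

For $x\in Y$, the function $z\mapsto\la(\si_z(x))$ is entire. Indeed, it is locally bounded,
and its inner product with $\xi$ is entire whenever $y\mapsto\langle\la(y),\xi\rangle$ is
norm continuous. These vectors $\xi$ are dense because $\la$ is closed.

Let $x,y\in Y$. The entire function
$z\mapsto\vfi(\si_z(x)y)=\langle\la(y),\la(\si_{\bar z}(x^*))\rangle$ agrees with the
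function $f$ of (B) on $\R$, and hence on $S(i)$. So $\vfi(\si_i(x)y)=\vfi(yx)$. Using this
twice gives
$$\vfi(\si_i(x)\,\si_i(y))=\vfi(\si_i(y)\,x)=\vfi(xy)\ .$$
Therefore the entire function
$$z\mapsto\vfi(\si_z(x^*)\,\si_z(x))=\langle\la(\si_z(x)),\la(\si_{\bar z}(x))\rangle$$
has period $i$. It is bounded on $S(i)$, so it is constant. Thus
$\|\si_t(x)\|_\vfi=\|x\|_\vfi$ for $x\in Y$. Since $Y$ is a core, lower semi-continuity gives
$\|\si_t(x)\|_\vfi\leq\|x\|_\vfi$ for $x\in\Nfi$, and hence for all $x\in A$. The same
inequality for $-t$ gives equality.
\end{demo}

Together with theorem 6.36 of \cite{Kus}, recalled in the introduction, this proves:

\begin{theorem}\label{combes}
A densely defined lower semi-continuous weight is a KMS-weight if and only if it satisfies
{\rm(B)}.
\end{theorem}

\section{Two counterexamples}

We finish by showing that (K) cannot replace (B) in theorem \ref{combes}. By corollary
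\ref{ext}, it is enough to extend a KMS-weight in a non-invariant way. Proper extensions of
normal semi-finite weights already occur in the work of Pedersen \& Takesaki \cite{PT}.

\begin{result}\label{ex1}
On the compact operators on $\ell^2$, there are a periodic one-parameter group $\si$ and a
faithful lower semi-continuous weight $\vfi$ such that $D_\vfi$ is dense and {\rm(K)} holds,
although $\vfi$ is not invariant and {\rm(B)} fails.
\end{result}
\begin{demo}
Let $(\delta_n)_{n\geq1}$ be the standard basis, define $h$ by $h\delta_n=e^n\delta_n$, and
put $\si_t(a)=h^{it}ah^{-it}$. The weight $\psi=\mathrm{Tr}(h\,\cdot\,)$ is invariant,
densely defined and lower semi-continuous. In terms of matrix entries,
$\|a\|_\psi^2=\sum_{m,n}e^n|a_{mn}|^2$ and $\sh(a)_{mn}=e^{(n-m)/2}a_{mn}$. So $\psi$ is a
KMS-weight.

The vector $v=\sum e^{-n/2}\delta_n$ is not in $D(h^{1/2})$. Define
$$V:D(h^{1/2})+\C v\to\ell^2\oplus\C:\ \xi+\lambda v\mapsto(h^{1/2}\xi,\lambda)\ .$$
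This operator is injective. It is closed, since its graph is the sum of a closed subspace and
a line. Put $\vfi=\mathrm{Tr}(V^*V\,\cdot\,)$. Then
$\|a\|_\vfi^2=\sum_m\|Va^*\delta_m\|^2$, where a term is infinite if
$a^*\delta_m\notin D(V)$. So $\vfi$ is a faithful lower semi-continuous weight which extends
$\psi$. By corollary \ref{ext}, it satisfies (K) and $D_\vfi$ is dense.

Let $p$ be the projection onto $\C v$, so that $\vfi(p)<\infty$. The vector
$h^{i\pi}v=\sum(-1)^ne^{-n/2}\delta_n$ is not in $D(V)$, so $\vfi(\si_\pi(p))=\infty$. Hence
$\vfi$ is not invariant, and (B) fails by proposition \ref{inv}.
\end{demo}

In this example $\Nfi$ is not invariant, so $\vfi$ is not comparable on $A^+$ with any
invariant weight. The restriction to $a\in D$ in theorem \ref{main} is therefore necessary.
The passage to an ideal is necessary too, even for densely defined weights:

\begin{result}
Let $\si$ be the translation group on $C_0(\R)$, and let $\vfi(f)=\int f(t)\,w(t)\,dt$, where
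$w(t)=\exp(e^{t^2})$. Then $\vfi$ is densely defined, lower semi-continuous and satisfies
{\rm(K)}, but $D_\vfi=\{0\}$.
\end{result}
\begin{demo}
The first two properties hold for every Radon measure. A non-zero $f\in D$ is the boundary
function of a bounded analytic function on the interior of $S(i/2)$. The logarithm of its
modulus is integrable for harmonic measure (see \cite{Hof}), so
$\int\log|f(t)|\,\cosh(2\pi t)^{-1}\,dt>-\infty$. Integrating the inequality
$$e^{t^2}\leq|f(t)|^2\,w(t)-2\log|f(t)|$$
against $\cosh(2\pi t)^{-1}\,dt$ shows that $\|f\|_\vfi=\infty$. So $D_\vfi=\{0\}$, and both
sides of (K) are infinite for every non-zero element of $D$.
\end{demo}

\begin{thebibliography}{99}

\bibitem{BR} O. Bratteli \& D.W. Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics 2.} Second edition, Springer (1997).

\bibitem{Comb} F. Combes, Poids sur une \cst-alg\`ebre. \emph{J. Math. Pures Appl.}
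\textbf{47} (1968), 57--100.

\bibitem{Comb2} F. Combes, Poids associ\'e \`a une alg\`ebre hilbertienne \`a gauche.
\emph{Compositio Math.} \textbf{23} (1971), 49--77.

\bibitem{CP} J. Cuntz \& G.K. Pedersen, Equivalence and traces on \cst-algebras.
\emph{J. Funct. Anal.} \textbf{33} (1979), 135--164.

\bibitem{Haa} U. Haagerup, Operator valued weights in von Neumann algebras I.
\emph{J. Funct. Anal.} \textbf{32} (1979), 175--206.

\bibitem{Hof} K. Hoffman, \emph{Banach Spaces of Analytic Functions.} Prentice-Hall (1962).

\bibitem{Kus} J. Kustermans, KMS-weights on \cst-algebras. arXiv:funct-an/9704008 (1997).

\bibitem{KV} J. Kustermans \& S. Vaes, Weight theory for \cst-algebraic quantum groups.
arXiv:math/9901063 (1999).

\bibitem{Ok} T. Okayasu, A structure theorem of automorphisms of von Neumann algebras.
\emph{T\^ohoku Math. J.} \textbf{20} (1968), 199--206. See also: Polar decomposition for
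isomorphisms of \cst-algebras. \emph{T\^ohoku Math. J.} \textbf{26} (1974), 541--554.

\bibitem{PT} G.K. Pedersen \& M. Takesaki, The Radon--Nikodym theorem for von Neumann
algebras. \emph{Acta Math.} \textbf{130} (1973), 53--87.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II.} Springer (2003).

\bibitem{Th} K.E. Thomsen, An introduction to KMS weights. arXiv:2204.01125.

\end{thebibliography}

\end{document}
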